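\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PA}{\mathcal{P}}
\newcommand{\QA}{\mathcal{Q}}
\newcommand{\Ent}{\mathsf{H}}

\begin{document}

\begin{center}
{\Large\bf Adapted shifts of the Wiener space\\ and Kolmogorov automorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
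\end{center}

\vspace{8mm}

\begin{center}
{\small {\sc ABSTRACT}} \\
\vspace{4mm}
\begin{minipage}{12cm}
We study the maps $B\mapsto B-\int_0^{\cdot}u_s\,ds$, with an arbitrary
adapted drift $u$, which preserve the Wiener measure. Volterra transforms
with self-reproducing kernels are the linear members of this class. We prove
that the zero entropy part of any such map coincides with its invariant
$\sigma$-field, which we compute. Thus all the ergodic ones have the
Kolmogorov property, and in dimension one a non-vanishing drift is enough.
Conversely, every Kolmogorov automorphism of infinite entropy is isomorphic
to a map of this class. The results apply to Goursat-Volterra transforms and
to the nonlinear transforms given by the time reversal of diffusions.
\end{minipage}
\end{center}

\vspace{8mm}

\section{Introduction and preliminaries}

P. L\'evy \cite{Levy} discovered that one can pass from a Brownian motion to
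another one, in a non-anticipating way, while losing information. The basic
example is
\begin{equation}\label{J}
J(B)_t=B_t-\int_0^t\frac{B_s}{s}\,ds .
\end{equation}
Jeulin and Yor \cite{JY}, see also the first chapter of \cite{Yor}, related
it to Brownian bridges and to a singular linear equation. They computed the
iterates of $J$ by means of Laguerre polynomials and deduced that $J$ is
strongly mixing. The linear theory was extended to Volterra transforms with
self-reproducing kernels in \cite{HHM}, \cite{FWY} and \cite{AW}, and the
ergodic properties of self-similar examples were studied in \cite{Jost} and
\cite{NSY}. These works rest on Gaussian calculus. Yet nonlinear analogues of
(\ref{J}) are plentiful, since the time reversal of a diffusion produces one.
Ergodic theorems for nonlinear maps of the Wiener space have mostly been
concerned with rotations, see \cite{UZ2} and \cite{Prokaj}. The best known
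one, the L\'evy transform $B\mapsto\int\mathrm{sgn}(B)\,dB$, was proved to be
exact only recently, by Ling \cite{Ling}. For maps which subtract a drift,
\"Ust\"unel and Zakai \cite{UZ1} treated Cameron-Martin drifts with a finite
chaos expansion and found that they are linear and never ergodic. We know of
no general result on adapted nonlinear drifts. Our purpose is to find out
which dynamical systems they define.

Here are the setting and the main results. Let $B$ be the coordinate process
on the space $\Omega$ of continuous paths in $\R^d$ starting at $0$, let $\PP$
be the Wiener measure and $(\F_t)$ the completed natural filtration.
Identities between $\sigma$-fields or maps hold up to null sets. For
processes, a.e.\ refers to $dt\otimes d\PP$. We call {\it adapted shift} a
measurable map $\Sigma:\Omega\to\Omega$ which preserves $\PP$ and is such that
$W=\Sigma(B)$ satisfies
\begin{equation}\label{shift}
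W_t=B_t-\lim_{\varepsilon\to0}\int_{\varepsilon}^t u_s\,ds,\qquad t>0,
\end{equation}
where $u$ is predictable and a.s.\ integrable on the compact subsets of
$(0,\infty)$. Nothing else is assumed on $u$. With $W$ as the data and $B$ as
the unknown, (\ref{shift}) is a stochastic differential equation. Unless
$u=0$, the solution $B$ is not strong. The singular equations of \cite{AW}
correspond to $u_t=\int_0^tk(t,s)\,dB_s$ with a Goursat kernel $k$.

We recall some notions of ergodic theory, for which we refer to
\cite{Rokhlin}. If $T$ preserves a probability measure and $\PA$ is a finite
partition, then
$h(T,\PA)=\lim_n\frac1n\Ent(\bigvee_{k<n}T^{-k}\PA)$, where $\Ent$ is the
Shannon entropy. The entropy of $T$ is the supremum of these numbers. The
events $A$ such that $h(T,\{A,A^c\})=0$ form the Pinsker $\sigma$-field $\Pi$,
which contains the $\sigma$-field $\I$ of invariant events. An invertible $T$
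on a standard probability space is a {\it Kolmogorov automorphism}, or
K-automorphism, when $\Pi$ is trivial. By the Rokhlin-Sinai theorem, this
means that each finite-valued stationary process defined on the system has
trivial tails. It implies mixing of all orders and a countable Lebesgue
spectrum. We say that $\Sigma$ has the {\it K-property} if its natural
extension, which is $\Sigma$ itself when $\Sigma$ is invertible, is a
K-automorphism.

Let $p_t$ be the orthogonal projection of $\R^d$ onto the vectors which are
orthogonal to all the $u_t\circ\Sigma^n$, $n\geq0$. Theorem \ref{main} states
that, for every adapted shift,
\begin{equation}\label{pinsker}
\Pi=\I=\sigma\Big(\int_0^tp_s\,dB_s,\ t\geq0\Big).
\end{equation}
So there is nothing between ergodicity and the K-property, and both amount to
$p=0$. In dimension one, any way of subtracting a non-vanishing adapted drift
from a Brownian motion which leaves a Brownian motion is therefore mixing of
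all orders. Theorem \ref{semi} gives the same conclusion when the martingale
part is changed as well. For linear shifts we show more in Theorem
\ref{linear}: once the invariants are removed, they are Bernoulli shifts on
each finite horizon.

It is then natural to ask whether the Bernoulli property always holds. Our
second main result, Theorem \ref{converse}, shows that nothing beyond the
K-property can be expected: {\it every K-automorphism of infinite entropy is
isomorphic to an adapted shift}. Goursat-Volterra transforms satisfy the
following condition, and so do the shifts that we construct:
\begin{itemize}
\item[{\bf (L)}] for some $t>0$, there is an $\F_t$-measurable real random
variable, with a continuous law, which is independent of $(W_s,s\leq t)$.
\end{itemize}
We obtain a complete classification in Corollary \ref{classification}. The
natural extensions of the ergodic adapted shifts satisfying {\bf (L)} are, up
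to isomorphism, exactly the K-automorphisms of infinite entropy. We do not
decide whether an ergodic adapted shift can have finite entropy.

The entropy inequality of Lemma \ref{entropy} is a variant of Pinsker's
formula, and its consequence for zero entropy events belongs to the
Rokhlin-Sinai theory. What is new is to apply it to every $\F_t$ and to
confront the outcome with the uniqueness of semi-martingale decompositions.
The construction in Section \ref{sec4} borrows the coding by conditional
quantiles from Rosenblatt \cite{Rosenblatt} and the use of long time steps
from Vershik's lacunary theorem \cite{Vershik}. It also relies on the weak
Pinsker theorem of Austin \cite{Austin}.

\section{Adapted transforms and their entropy}\label{sec2}

We begin with a wider class of maps, which contains the L\'evy transform.

\begin{Definition}
An {\it adapted transform} is a measurable map $\Sigma:\Omega\to\Omega$ which
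preserves $\PP$ and is such that $W=\Sigma(B)$ is $(\F_t)$-adapted.
\end{Definition}

The filtration of the Brownian motion $\Sigma^n(B)$ is
$(\Sigma^{-n}\F_t,t\geq0)$. We write $\F^W_t=\Sigma^{-1}\F_t$, so that
adaptedness reads $\Sigma^{-1}\F_t\subset\F_t$. The next lemma applies to any
$\sigma$-field with this property.

\begin{Lemma}\label{entropy}
Let $T$ preserve a probability measure, let $\G$ be a sub-$\sigma$-field such
that $T^{-1}\G\subset\G$, and let $\PA$ be a finite partition. Then
\begin{equation}\label{ineq}
\Ent(\PA\mid T^{-1}\G)-\Ent(\PA\mid\G)\leq h(T,\PA).
\end{equation}
In particular, an event of $\Pi$ has the same conditional probability given
$\G$ and given $T^{-1}\G$.
\end{Lemma}

\begin{proof}
Set $\G_k=T^{-k}\G$ and
$\Delta_k(\QA)=\Ent(\QA\mid\G_{k+1})-\Ent(\QA\mid\G_k)$. If $\QA'$ refines
$\QA$, then
\[
\Delta_k(\QA')-\Delta_k(\QA)
=\Ent(\QA'\mid\QA\vee\G_{k+1})-\Ent(\QA'\mid\QA\vee\G_k)\geq0,
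\]
because $\G_{k+1}\subset\G_k$. With $\PA_n=\bigvee_{k<n}T^{-k}\PA$, we get
\[
\Ent(\PA_n)\geq\sum_{k=0}^{n-1}\Delta_k(\PA_n)
\geq\sum_{k=0}^{n-1}\Delta_k(T^{-k}\PA)=n\,\Delta_0(\PA).
\]
This proves (\ref{ineq}). The last assertion follows from the strict concavity
of $x\mapsto-x\log x$.
\end{proof}

\begin{Proposition}\label{common}
Let $\Sigma$ be an adapted transform and $A\in\Pi$. Then the martingale
$M_t=\PP(A\mid\F_t)$ is adapted to the filtration of $\Sigma^n(B)$ for every
$n$. Moreover, $\Sigma$ has the K-property if and only if $\Pi$ is trivial.
\end{Proposition}

\begin{proof}
Lemma \ref{entropy}, applied to $\G=\Sigma^{-n}\F_t$, shows that
$\PP(A\mid\Sigma^{-n}\F_t)$ does not depend on $n$. This is the first
assertion. In the natural extension $\hat\Sigma$, the $\sigma$-fields
$\hat\Sigma^n\F_\infty$ increase to the whole $\sigma$-field. By the lemma,
the conditional probability of a zero entropy event given
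$\hat\Sigma^n\F_\infty$ does not depend on $n$, so this event belongs to
$\F_\infty$. Hence $\Sigma$ and $\hat\Sigma$ have the same Pinsker
$\sigma$-field.
\end{proof}

Thus a zero entropy event produces a martingale which is common to the
filtrations of $B$ and $W$. A drift leaves little room for such martingales.
Suppose that $W$ is an $(\F_t)$-semi-martingale on the compact intervals of
$(0,\infty)$ and write
\begin{equation}\label{decomp}
dW_t=Q_t\,dB_t-dC_t ,
\end{equation}
where $Q$ is a predictable matrix and $C$ is continuous, of finite variation.
Let $u_t\,dt$ be the absolutely continuous part of $dC_t$. We denote
transposition by $*$.

\begin{Lemma}\label{orthogonal}
Assume (\ref{decomp}) and let $M=M_0+\int\phi\cdot dB$ be a bounded
$(\F_t)$-martingale which is adapted to $(\F^W_t)$. Then there is a
predictable process $\psi$ such that $\phi=Q^*\psi$ and $\psi\cdot u=0$ a.e.
\end{Lemma}

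\begin{proof}
The process $M$ is a martingale in the Brownian filtration $(\F^W_t)$. Hence
$M=M_0+\int\psi\cdot dW$ in that filtration. Fix $K>0$ and put
$\psi^K=\psi\,1_{\{|\psi|\leq K\}}$. For $0<s<t$, we have
\[
\int_s^t1_{\{|\psi_r|\leq K\}}\,dM_r=\int_s^t\psi^K_r\cdot dW_r .
\]
The integrands are bounded and $(\F^W_t)$-predictable, and the integrators are
semi-martingales in both filtrations. So, by the monotone class theorem, both
integrals keep their values when they are computed in $(\F_t)$. There, the
left hand side is a martingale in $t$, and the right hand side equals
$\int_s^tQ^*\psi^K\cdot dB-\int_s^t\psi^K\cdot dC$. The uniqueness of the
decomposition gives $\phi\,1_{\{|\psi|\leq K\}}=Q^*\psi^K$ a.e., and shows that
the measure $\psi^K\cdot dC$ vanishes. So does its absolutely continuous part
$\psi^K\cdot u\,dt$. It remains to let $K\to\infty$.
\end{proof}

\begin{Theorem}\label{semi}
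Let $d=1$ and let $\Sigma$ be an adapted transform satisfying (\ref{decomp}).
If $u\neq0$ a.e., then $\Sigma$ has the K-property.
\end{Theorem}

\begin{proof}
Let $A\in\Pi$. By Proposition \ref{common}, Lemma \ref{orthogonal} applies to
$M_t=\PP(A\mid\F_t)$. We find $\psi=0$, so $M$ is constant and $A$ is trivial.
\end{proof}

\begin{Remark}
Let $S_t=\max_{s\leq t}B_s$. By Pitman's theorem \cite{Pitman}, $2S-B$ is a
three-dimensional Bessel process, so that
\[
W_t=2S_t-B_t-\int_0^t\frac{ds}{2S_s-B_s}
\]
is a Brownian motion. Here $Q=-1$, the measure $dS$ is singular and
$u=1/(2S-B)$. Hence $B\mapsto W$ has the K-property.
\end{Remark}

\begin{Remark}\label{infinite}
Under {\bf (L)}, the entropy of $\Sigma$ is infinite. Indeed, the variable in
{\bf (L)} defines a partition $\PA$ into $n$ equally likely events. With
$\G=\F_t$, inequality (\ref{ineq}) gives $h(\Sigma,\PA)\geq\log n$.
\end{Remark}

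\section{On some singular nonlinear stochastic differential equations}
\label{sec3}

We return to adapted shifts, in any dimension and with a drift which may
vanish. The projections $p_t$ defined in the Introduction form a bounded
predictable process. We set $\beta=\int_0^{\cdot}p_s\,dB_s$.

\begin{Theorem}\label{main}
For every adapted shift $\Sigma$, we have $\Pi=\I=\sigma(\beta)$.
Consequently, the following assertions are equivalent.
\begin{itemize}
\item[(1)] $\Sigma$ is ergodic.
\item[(2)] $\Sigma$ has the K-property.
\item[(3)] For almost every $t$, the vectors $u_t\circ\Sigma^n$, $n\geq0$,
span $\R^d$ a.s.
\end{itemize}
\end{Theorem}

\begin{proof}
We first check that $\beta$ is invariant. By definition, the range of $p_t$ is
contained in that of $p_t\circ\Sigma$. The dimensions of these two spaces have
the same law, hence
\begin{equation}\label{pinv}
p\circ\Sigma=p\qquad\mbox{a.e.}
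\end{equation}
As in the proof of Lemma \ref{orthogonal}, the integral of the bounded process
$p\circ\Sigma$ with respect to $W$ may be computed in $(\F_t)$. Since $pu=0$,
we obtain, for $0<s<t$,
\[
(\beta_t-\beta_s)\circ\Sigma=\int_s^t(p_r\circ\Sigma)\,dW_r
=\int_s^tp_r\,dB_r-\int_s^tp_ru_r\,dr=\beta_t-\beta_s .
\]
Thus $\sigma(\beta)\subset\I\subset\Pi$.

Next, take $A\in\Pi$ and write
$M_t=\PP(A\mid\F_t)=\PP(A)+\int_0^t\phi_s\cdot dB_s$. The map $\Sigma^n$ is an
adapted shift with drift $\sum_{k<n}u\circ\Sigma^k$. By Proposition
\ref{common} and Lemma \ref{orthogonal}, used for $\Sigma^n$ with $Q$ equal to
the identity, $\phi$ is a.e.\ orthogonal to this drift. This holds for all
$n$, so $p\phi=\phi$ a.e.

Let $g:\R_+\to\R^d$ be a deterministic step function with compact support, and
put
\[
N_t=\int_0^t(g_s-p_sg_s)\cdot dB_s,\qquad
\mathcal{E}_t=\exp\Big(iN_t+\frac12\langle N\rangle_t\Big).
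\]
The martingale $\mathcal{E}$ is bounded and $\langle M,N\rangle=0$. Therefore
$M\mathcal{E}$ is a bounded martingale and
$E[1_A\mathcal{E}_\infty]=\PP(A)$. As $A$ is arbitrary,
$E[\mathcal{E}_\infty\mid\Pi]=1$. Now $\int g\cdot dB=\int g\cdot d\beta+N_\infty$,
and both $\int g\cdot d\beta$ and
$\langle N\rangle_\infty=\int|g|^2ds-\langle\int g\cdot d\beta\rangle_\infty$
are measurable with respect to $\sigma(\beta)\subset\Pi$. It follows that
\[
E\Big[\exp\Big(i\int_0^\infty g\cdot dB\Big)\,\Big|\,\Pi\Big]
=\exp\Big(i\int_0^\infty g\cdot d\beta-\frac12\langle N\rangle_\infty\Big).
\]
The exponentials on the left are total in $L^2(\PP)$. So $E[\,\cdot\mid\Pi]$
takes its values in $L^2(\sigma(\beta))$, that is
$\Pi\subset\sigma(\beta)$.

Finally, the martingale $\beta$ generates a trivial $\sigma$-field if and only
if $p=0$ a.e., which is (3). The equivalences follow from Proposition
\ref{common}.
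\end{proof}

In the examples which come from enlargement of filtrations, the drift is a
function of the lost information. Condition (3) is then easy to check.

\begin{Corollary}\label{independent}
Suppose that, for almost every $t$, the vector $u_t$ is independent of
$\F^W_t$ and its law is not carried by a proper linear subspace of $\R^d$.
Then $\Sigma$ has the K-property.
\end{Corollary}

\begin{proof}
By (\ref{pinv}), for almost every $t$, the projection $p_t$ is
$\F_t^W$-measurable, hence independent of $u_t$. Since $p_tu_t=0$, Fubini's
theorem shows that the law of $u_t$ is carried by the kernel of almost every
value of $p_t$. Hence $p_t=0$.
\end{proof}

\begin{Remark}\label{score}
Let $\mu:\R^d\to\R^d$ be smooth and bounded, with bounded derivatives. Let $Y$
solve $dY_t=dB_t+\mu(Y_t)\,dt$, $Y_0=0$, and let $\varrho_t$ be the density of
$Y_t$. The time reversal theorem, see \cite{Follmer} and \cite{Pardoux}, says
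that
\[
W_t=B_t+\int_0^t\nabla\log\varrho_s(Y_s)\,ds
\]
is a Brownian motion, and that $Y_t$ is independent of $\F^W_t$ for each $t$.
For $\mu=0$ this is (\ref{J}). A probability density cannot be constant along
a direction, so Corollary \ref{independent} applies. All these transforms have
the K-property.
\end{Remark}

\begin{Remark}
The iterates cannot be dropped from (3), and $p$ may be random. Take $d=1$.
Apply $J$ on $[0,1]$, and apply it afresh to the increments after time $1$
only if $J(B)_1>0$. The drift vanishes on $(1,\infty)$ with probability $1/2$.
However, the variables $J^n(B)_1$ are independent, so (3) holds. If instead we
keep the path unchanged on $[0,1]$, and apply $J$ after time $1$ only if
$B_1>0$, then $p_t=1_{\{B_1\leq0\}}$ for $t>1$.
\end{Remark}

We now specialize to Volterra transforms. Let $d=1$ and suppose that the
adapted shift $\Sigma$ has the drift $u_t=\int_0^tk(t,s)\,dB_s$, where $k$ is
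deterministic and
\begin{equation}\label{HS}
\int_s^t\!\int_0^rk^2(r,v)\,dv\,dr<\infty,\qquad 0<s<t<\infty .
\end{equation}
Set $\Lambda=\{r:\ k(r,\cdot)=0\mbox{ a.e.}\}$. As $u$ is Gaussian, we have
$p=1_\Lambda$. Let $\Gamma_t$ be the space of the $f\in L^2(0,t)$ such that
$f(r)=\int_0^rk(r,v)f(v)\,dv$ a.e. The symbol $\otimes$ stands for the join of
independent $\sigma$-fields.

\begin{Theorem}\label{linear}
Under (\ref{HS}), we have, for every $t>0$,
\begin{equation}\label{wold}
\F_t=\sigma(\beta_s,s\leq t)\otimes\bigotimes_{n\geq0}
\sigma\Big(\int_0^tf(s)\,d\Sigma^n(B)_s,\ f\in\Gamma_t\Big).
\end{equation}
In particular, if $\Lambda$ is negligible, then $\Sigma$ acts on $\F_t$ as a
one-sided Bernoulli shift.
\end{Theorem}

\begin{proof}
The relation $\int_0^tg\,dW=\int_0^tVg\,dB$ defines an isometry $V$ of
$L^2(0,t)$. Testing against step functions supported away from $0$, we find
\[
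V^*f(r)=f(r)-\int_0^rk(r,v)f(v)\,dv .
\]
Thus $\ker V^*=\Gamma_t$, and the Wold decomposition reads
\[
L^2(0,t)=\mathcal{U}\oplus\bigoplus_{n\geq0}V^n\Gamma_t ,
\]
where $\mathcal{U}$ is a reducing subspace on which $V$ is unitary. It is
enough to show that $\mathcal{U}=L^2(\Lambda\cap(0,t))$.

For $s>0$, the subspace $L^2(s,t)$ is stable under $V^*$. By (\ref{HS}),
$I-V^*$ acts on it as a Volterra operator with a square-integrable kernel. So
the restriction of $V^*$ is a contraction with spectrum $\{1\}$. The
Katznelson-Tzafriri theorem \cite{KT} states that $\|L^n(I-L)\|\to0$ for any
contraction $L$ whose spectrum meets the unit circle at most at $1$. Hence
$V^{*n}(I-V^*)f\to0$ for $f\in L^2(s,t)$ and, by density, for all
$f\in L^2(0,t)$. As $V^*$ is isometric on $\mathcal{U}$, every
$f\in\mathcal{U}$ is fixed by $V^*$, hence by $V$. Then $\int_0^tf\,dB$ is
invariant. By Theorem \ref{main} it is $\sigma(\beta)$-measurable, so $f$
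vanishes outside $\Lambda$. Conversely, such functions are fixed by $V$.
\end{proof}

\begin{Remark}
Consider a Goursat-Volterra kernel $k(t,s)=f^*(t)\,m_t^{-1}f(s)$, where $f$ is
a finite vector of locally square-integrable functions whose Gramian matrices
$m_t=\int_0^tff^*ds$ are invertible. Since
$\int_0^rk^2(r,v)\,dv=f^*(r)m_r^{-1}f(r)$, condition (\ref{HS}) holds and
$\Lambda=\{f=0\}$. The space $\Gamma_t$ is spanned by the components of $f$,
see \cite{AW}. So the transform is ergodic if and only if $f\neq0$ a.e. In
that case the vectors $\int_0^tf\,d\Sigma^n(B)$, $n\geq0$, are i.i.d.\ and
generate $\F_t$. For $f\equiv1$ we recover the Laguerre expansion of
\cite{JY}.
\end{Remark}

\section{Connections to Kolmogorov automorphisms}\label{sec4}

The aim of this section is the following converse of Theorem \ref{main}. We
take $d=1$.

\begin{Theorem}\label{converse}
Every K-automorphism of infinite entropy is isomorphic to an invertible
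adapted shift. The shift can be chosen so that it satisfies {\bf (L)} and
\begin{equation}\label{moments}
E\int_0^t|u_s|^{\nu}\,ds<\infty,\qquad t<\infty,\quad 1\leq\nu<2.
\end{equation}
\end{Theorem}

The integrability (\ref{moments}) is that of the drift of $J$. Given the
automorphism $T$, we have to find a Brownian motion $B$ which generates the
whole $\sigma$-field and is such that $B\circ T$ is a shift of $B$. On each
interval $[2^j,2^{j+1}]$, the path will be made of a bridge $b_j$ and of an
increment $\xi_j$. The action of $T$ on the bridges will be linear, and
$\xi_j\circ T$ will be known at time $2^j$. We start with the bridges. For a
continuous path $w$ on $[0,1]$ such that $w_s/s$ is integrable, put
\[
(Rw)_t=w_t-(1-t)\int_0^t\frac{w_s}{s(1-s)^2}\,ds,\qquad 0\leq t<1 .
\]

\begin{Lemma}\label{R}
The map $R$ annihilates the linear paths $t\mapsto ct$, and
\begin{equation}\label{Rdrift}
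(Rw)_t=w_t-\int_0^t\Big(\frac{w_s}{s}+\frac{(Rw)_s}{1-s}\Big)ds,
\qquad 0\leq t<1 .
\end{equation}
It preserves the law of the standard Brownian bridge. Moreover, the
$\sigma$-field of the bridge is generated by i.i.d.\ standard Gaussian
variables $\eta_n$, $n\in\Z$, such that $\eta_n\circ R=\eta_{n-1}$.
\end{Lemma}

\begin{proof}
The first two assertions are direct computations. Write the bridge as
$b_t=(1-t)\gamma_{t/(1-t)}$, where $\gamma$ is a Brownian motion on $\R_+$. A
change of variables gives $(Rb)_t=(1-t)J(\gamma)_{t/(1-t)}$. So we may work
with $J$, for which the result is known from \cite{JY} and \cite{NSY}. Here is
the argument. We have $\int g\,dJ(\gamma)=\int Vg\,d\gamma$, with
$Vg(s)=g(s)-\int_s^\infty g(r)r^{-1}dr$. The Mellin transform
$g\mapsto\int_0^\infty s^{z-1}g(s)\,ds$ is unitary from $L^2(\R_+)$ onto the
space $L^2(|dz|/2\pi)$ of the line $\mathrm{Re}\,z=1/2$. It turns $V$ into the
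multiplication by $1-1/z$, and $1_{[0,1]}$ into $1/z$. The map
$z\mapsto1-1/z$ carries the measure $|dz|/(2\pi|z|^2)$ to the uniform law on
the unit circle. Hence $V$ is unitary and $(V^n1_{[0,1]},n\in\Z)$ is an
orthonormal basis. We take $\eta_n=\int V^{-n}1_{[0,1]}\,d\gamma$.
\end{proof}

Next, we put $T$ in a convenient form. By Austin's theorem \cite{Austin}, an
ergodic automorphism is isomorphic to the product of an automorphism $T_0$ of
finite entropy and a Bernoulli shift. Here the latter has infinite entropy,
and all such Bernoulli shifts are isomorphic by Ornstein's theorem
\cite{Ornstein1}. Being a factor of $T$, the map $T_0$ has a trivial Pinsker
$\sigma$-field. It has a finite generator by Krieger's theorem \cite{Krieger}.
In view of Lemma \ref{R}, we may therefore assume that the probability space
is generated by the following mutually independent objects:
\begin{itemize}
\item a stationary process $(X_n,n\in\Z)$, with values in a finite ordered
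alphabet, such that $X_n\circ T=X_{n-1}$ and
$\bigcap_m\sigma(X_n,n\leq m)$ is trivial;
\item i.i.d.\ variables $(\zeta_n,n\in\Z)$, uniform on $(0,1)$, with
$\zeta_n\circ T=\zeta_{n-1}$;
\item i.i.d.\ standard Brownian bridges $(b_j,j\in\Z)$, with
$b_j\circ T=Rb_j$.
\end{itemize}
The $\sigma$-fields $\C_j=\sigma(b_i,i<j)$ satisfy $T^{-1}\C_j=\C_j$. For an
integer-valued random variable $\tau$, we write
$X_{\leq\tau}=(X_{\tau-k},k\geq0)$. Note that
$X_{\leq\tau}\circ T=X_{\leq\tau\circ T-1}$.

\begin{Definition}
A {\it sequence of cuts} is a sequence $(\tau_j,j\in\Z)$ of integer-valued
random variables such that, for every $j$, $\tau_{j+1}$ is $\C_j$-measurable
and
\begin{equation}\label{cuts}
\tau_{j+1}\circ T-1\leq\tau_j\leq\tau_{j+1}.
\end{equation}
We associate to it the increasing $\sigma$-fields
$\A_j=\C_j\vee\sigma(X_{\leq\tau_j})\vee\sigma(\zeta_n,n\leq j)$.
\end{Definition}

We encode the letters lying between two successive cuts as follows. Words of a
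given length $\ell$ are ordered lexicographically {\it starting from their
last letter}. Given a past $x$, we split $(0,1)$ into consecutive intervals
$I(w\mid x)$, one for each word $w$ and in this order, of lengths
\[
\PP\big((X_1,\dots,X_\ell)=w\mid X_{\leq0}=x\big).
\]
Now take $x=X_{\leq\tau_j}$ and $w=(X_{\tau_j+1},\dots,X_{\tau_{j+1}})$, and
set
\[
U_j=\inf I(w\mid x)+\zeta_{j+1}\,|I(w\mid x)| .
\]
If $w$ is empty, this means $U_j=\zeta_{j+1}$.

\begin{Lemma}\label{coding}
For any sequence of cuts, the following hold.
\begin{itemize}
\item[(a)] The $U_j$ are uniform on $(0,1)$, and all the $U_j$ and $b_j$ are
mutually independent.
\item[(b)] The pair $(X_{\leq\tau_{j+1}},\zeta_{j+1})$ is a measurable
function of $\tau_{j+1}-\tau_j$, $X_{\leq\tau_j}$ and $U_j$.
\item[(c)] $U_j$ is $\A_{j+1}$-measurable and $U_j\circ T$ is
$\A_j$-measurable.
\end{itemize}
\end{Lemma}

\begin{proof}
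Conditionally on all the bridges, the cuts are constant while $(X,\zeta)$
keeps its law. Let us condition further on $X_{\leq\tau_j}=x$ and on
$(\zeta_n,n\leq j)$. By stationarity, the next word equals $w$ with
probability $|I(w\mid x)|$, and $\zeta_{j+1}$ is an independent uniform
variable. So $U_j$ is conditionally uniform. The $U_i$, $i<j$, are functions
of the conditioning variables, whence (a). For (b), observe that $w$ is the
word whose interval contains $U_j$, and that $\zeta_{j+1}$ is the relative
position of $U_j$ in it. Finally, $U_j$ is a function of $\tau_j$,
$\tau_{j+1}$, $X_{\leq\tau_{j+1}}$ and $\zeta_{j+1}$. Hence $U_j\circ T$ is a
function of $\tau_j\circ T$, $\tau_{j+1}\circ T$,
$X_{\leq\tau_{j+1}\circ T-1}$ and $\zeta_j$. These are $\A_j$-measurable by
(\ref{cuts}).
\end{proof}

The $\sigma$-field $\D_j=\sigma(U_i,b_i;\ i<j)$ is contained in $\A_j$, and we
need equality. The obvious choice $\tau_j=j$ cannot work in general. Indeed,
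it would make $X$ a stationary function of an i.i.d.\ sequence, hence a
Bernoulli process by \cite{Ornstein2}. The cuts have to make long jumps, so
that the remote past is forgotten, whereas (\ref{cuts}) forbids deterministic
jumps larger than one. The next lemma reconciles the two requirements.

\begin{Lemma}\label{round}
Let $N\geq2$ and let $b$ be one of the bridges. There are
$\sigma(b)$-measurable integers
$-N=\theta_0\leq\theta_1\leq\dots\leq\theta_{2N}=0$, $a\in\{0,\dots,N-1\}$ and
$\kappa\in\{1,\dots,N\}$ such that
\begin{itemize}
\item[(a)] $\theta_{i+1}\circ T-1\leq\theta_i$ for $0\leq i<2N$;
\item[(b)] $\theta_{N+\kappa-1}=-a$ and $\theta_{N+\kappa}=0$;
\item[(c)] $\PP(a=k)\leq2/N$ for every $k$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $(\eta_n)$ be the variables attached to $b$ by Lemma \ref{R}. Say that
$n$ is marked if $\eta_n$ exceeds the level which is exceeded with probability
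$1/N$. Let $\mathcal{M}$ be the set of integers whose distance to the last
marked integer, at or before them, is a multiple of $N$. Its gaps are at most
$N$, and $\mathcal{M}\circ T=\mathcal{M}+1$. Define
\[
a=\min\{k\geq0:-k\in\mathcal{M}\},\qquad
\kappa=\min\{k\geq1:k\in\mathcal{M}\}.
\]
On $\{a\geq1\}$, we have $a\circ T=a-1$ and $\kappa\circ T=\kappa+1$. In
particular $a\circ T\geq a-1$ in all cases. The variable $a$ is a geometric
variable reduced modulo $N$, so
\[
\PP(a=k)=\frac{N^{-1}(1-1/N)^k}{1-(1-1/N)^N}\leq\frac2N .
\]
For $0\leq i\leq N$, set
\[
\theta_i=\min(i-N,-a),\qquad\theta_{N+i}=-a\,1_{\{i<\kappa\}} .
\]
Both formulas give $\theta_N=-a$. The monotonicity, the end values and (b) are
clear. For $0\leq i<N$, we have
\[
\theta_{i+1}\circ T-1=\min(i-N,-a\circ T-1)\leq\theta_i .
\]
The inequality $\theta_{N+i+1}\circ T-1\leq\theta_{N+i}$ is obvious when
$\theta_{N+i}=0$. Otherwise $a\geq1$ and $i<\kappa$. Then
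$i+1<\kappa\circ T$, so that $\theta_{N+i+1}\circ T-1=-a=\theta_{N+i}$.
\end{proof}

\begin{Proposition}\label{generate}
There is a sequence of cuts, with $\tau_j=j$ for $j\geq0$, such that
$\D_j=\A_j$ for every $j\in\Z$.
\end{Proposition}

\begin{proof}
We split the proof into three steps.

{\it Step 1: the cuts.} Let $N_1,N_2,\dots$ be integers larger than one, to be
chosen later. Put $c_0=j_0=0$ and
\[
c_m=c_{m-1}+N_m,\qquad j_m=j_{m-1}-2N_m-1,\qquad m\geq1 .
\]
The $m$th round is made of the indices $j_m\leq j\leq j_{m-1}$. We apply Lemma
\ref{round} with $N=N_m$ and $b=b_{j_m}$, and we set
\[
\tau_{j_m}=-c_m,\qquad
\tau_{j_m+1+i}=-c_{m-1}+\theta_i,\quad 0\leq i\leq2N_m .
\]
Successive rounds agree at their common index. The cut $\tau_{j_m+1}=-c_m$ is
deterministic and the following ones in the round depend only on $b_{j_m}$. So
the measurability requirement is met, and (\ref{cuts}) follows from Lemma
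\ref{round} (a). At the index $j^*=j_m+N_m+\kappa<j_{m-1}$, the cut jumps by
$a$ and lands on $-c_{m-1}$. Observe that $U_{j^*}$ is
$\D_{j_{m-1}}$-measurable.

{\it Step 2: a long jump determines the last letters.} Fix $r\geq1$. For
$\ell\geq r$ and a word $z$ of length $r$, put
\[
\pi_\ell(z)=\PP\big((X_{\ell-r+1},\dots,X_\ell)=z\mid X_{\leq0}\big),
\qquad \pi(z)=E[\pi_\ell(z)] .
\]
By stationarity, the backward martingale theorem and the triviality of the
tail, $\pi_\ell(z)\to\pi(z)$ in $L^1$ as $\ell\to\infty$. In our order, the
words of length $\ell$ which end with $z$ are consecutive. Their intervals
fill the interval with endpoints $\sum_{z'<z}\pi_\ell(z')$ and
$\sum_{z'\leq z}\pi_\ell(z')$. Let $\Theta$ be the deterministic function
which equals $z$ between $\sum_{z'<z}\pi(z')$ and $\sum_{z'\leq z}\pi(z')$. The
code of a word is uniform and independent of the past. So the probability
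that its image by $\Theta$ differs from the last $r$ letters of the word is at
most
\[
\varepsilon_r(\ell)=\sum_zE\Big|\sum_{z'\leq z}\big(\pi_\ell(z')-\pi(z')\big)\Big| ,
\]
which tends to $0$. Set $\varepsilon_r(\ell)=1$ for $\ell<r$. Denote by
$X^{m,r}$ the word formed by the last $r$ letters of $X_{\leq-c_{m-1}}$.
Conditioning on the bridges and using Lemma \ref{round} (c), we get
\begin{equation}\label{forget}
\PP\big(\Theta(U_{j^*})\neq X^{m,r}\big)\leq E[\varepsilon_r(a)]
\leq\frac2{N_m}\sum_{\ell=0}^{N_m-1}\varepsilon_r(\ell).
\end{equation}
For fixed $r$, the right hand side tends to $0$ as $N_m\to\infty$.

{\it Step 3: choice of the $N_m$.} Suppose that $N_1,\dots,N_{m-1}$ have been
chosen. This fixes $c_{m-1}$, $j_{m-1}$ and the variables $\tau_j$ and $U_j$
for $j\geq j_{m-1}$. Let $0\leq k<m$. By repeated use of Lemma \ref{coding}
(b), the sequence $X_{\leq-c_k}$ is a measurable function of
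$X_{\leq-c_{m-1}}$ and of
\[
\Xi_k=(U_i,b_i;\ j_{m-1}\leq i<j_k).
\]
By martingale convergence, we can choose $r$ such that, for each $k<m$, the
last $m$ letters of $X_{\leq-c_k}$ coincide with a function of
$(X^{m,r},\Xi_k)$ with probability at least $1-1/m$. We then choose $N_m$ so
that the bound in (\ref{forget}) is at most $1/m$. Replacing $X^{m,r}$ by
$\Theta(U_{j^*})$, we see that these $m$ letters coincide with a
$\D_{j_k}$-measurable variable with probability at least $1-2/m$.

Once all the $N_m$ are chosen, we fix $k$ and let $m\to\infty$. It follows
that $X_{\leq\tau_{j_k}}=X_{\leq-c_k}$ is $\D_{j_k}$-measurable. Since
$j_k\to-\infty$, Lemma \ref{coding} (b) shows that $X_{\leq\tau_j}$ and
$\zeta_j$ are $\D_j$-measurable for every $j$. Hence $\A_j\subset\D_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We use the cuts of Proposition \ref{generate}. Let $\xi_j$ be the image of
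$U_j$ by the standard Gaussian quantile function, and put
\[
Z^j_s=b_j(s)+s\,\xi_j,\qquad 0\leq s\leq1 .
\]
By Lemma \ref{coding} (a), the $Z^j$ are independent Brownian motions on
$[0,1]$. The relations $B_0=0$ and
\[
B_{2^j(1+s)}-B_{2^j}=2^{j/2}Z^j_s,\qquad j\in\Z,\quad0\leq s\leq1,
\]
define a Brownian motion on $\R_+$. Its filtration satisfies
$\F_{2^j}=\D_j=\A_j$. As $\tau_j\to\infty$, the path $B$ generates the whole
$\sigma$-field. So it is an isomorphism onto the Wiener space, which carries
$T$ to an automorphism $\Sigma$ such that $\Sigma(B)=B\circ T$.

Because $R$ annihilates linear paths, $Rb_j=RZ^j$. With (\ref{Rdrift}), this
gives
\[
Z^j_s\circ T=(RZ^j)_s+s\,(\xi_j\circ T)=Z^j_s-\int_0^sv^j_r\,dr,
\]
where
\[
v^j_r=\frac{Z^j_r}{r}+\frac{(RZ^j)_r}{1-r}-\xi_j\circ T .
\]
The variable $(RZ^j)_r$ depends only on $Z^j$ up to time $r$. The variable
$\xi_j\circ T$ is measurable with respect to $\A_j=\F_{2^j}$, by Lemma
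\ref{coding} (c). Thus the process $u$ defined by
$u_{2^j(1+r)}=2^{-j/2}v^j_r$, for $0<r<1$, and by $0$ at the remaining times,
is predictable. Since $RZ^j$ is a Brownian bridge,
\[
\|v^j_r\|_{L^2}\leq r^{-1/2}+(1-r)^{-1/2}+1 .
\]
For $1\leq\nu<2$, the expected integral of $|u|^\nu$ over $[2^j,2^{j+1}]$ is
therefore at most a constant times $2^{j(1-\nu/2)}$. This proves
(\ref{moments}), and $\Sigma$ is the adapted shift with drift $u$.

Finally, $\F^W_2$ is generated by the $Rb_i$ and the $\xi_i\circ T$, $i\leq0$.
It is contained in $\D_0\vee\sigma(b_0)$, hence it is independent of $\xi_0$.
As $\xi_0$ is $\F_2$-measurable, {\bf (L)} holds.
\end{proof}

\begin{Corollary}\label{classification}
Let $T$ be an automorphism of a standard non-atomic probability space.
\begin{itemize}
\item[(1)] $T$ is isomorphic to the natural extension of an ergodic adapted
shift satisfying {\bf (L)} if and only if it is a K-automorphism of infinite
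entropy.
\item[(2)] $T$ is a factor of the natural extension of an ergodic adapted
shift if and only if it is a K-automorphism.
\end{itemize}
In particular, there are ergodic adapted shifts whose natural extensions are
not Bernoulli.
\end{Corollary}

\begin{proof}
The necessity follows from Theorem \ref{main} and Remark \ref{infinite}, since
a factor of a K-automorphism has a trivial Pinsker $\sigma$-field. The
sufficiency in (1) is Theorem \ref{converse}. For (2), we apply that theorem
to the product of $T$ and a Bernoulli shift of infinite entropy, which is a
K-automorphism. For the last assertion, take for $T$ a K-automorphism which is
not Bernoulli, for instance the one of \cite{Kalikow}, and recall that the
factors of Bernoulli shifts are Bernoulli \cite{Ornstein2}.
\end{proof}

\begin{Remark}
Theorem \ref{converse} holds in every dimension. It suffices to let $J$ act on
the other coordinates, which does not change the isomorphism type of $T$. The
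theorem also explains why (\ref{pinsker}) involves $\Pi$ and not the tail
$\bigcap_n\Sigma^{-n}\F_\infty$. An ergodic adapted shift may be invertible,
and then its tail is the whole $\sigma$-field.
\end{Remark}

\begin{Remark}
The drift built above is singular at all the times $2^j$, and not only at the
origin. We do not know whether it can be taken square-integrable on the
compact subsets of $(0,\infty)$. Nor do we know whether the transforms of
Remark \ref{score} are Bernoulli.
\end{Remark}

\end{document}
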